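\documentclass[11pt, reqno]{amsart}

\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\def\mR{{\mathbb R}}
\def\mS{{\mathbb S}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}

\title[A Short Proof of the Nonlocal-to-Local Rate]{A Short Proof of the Nonlocal-to-Local Convergence Rate for Invariant Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhao showed that the invariant measures of $-(-\Delta)^{\alpha/2}+b\cdot\nabla$ and $\Delta+b\cdot\nabla$ are at total variation distance $O(2-\alpha)$ when $b$ is measurable, dissipative and of exponential-type growth. We give a short proof, under a weaker growth condition. We solve Stein's equation for the local operator and apply a truncated fractional Laplacian of order $2-\alpha$ to the solution, which cancels the second-order error. The argument needs no nonlocal regularity theory and no density or moment estimate for either measure.
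\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many fractional objects turn into classical ones when their order approaches an integer. For Sobolev norms this is the theorem of Bourgain, Brezis and Mironescu \cite{BBM01}; for rates in the Dirichlet problem, see \cite{BdT24}. In probability, the same limit takes the rotationally symmetric $\alpha$-stable process $Z^\alpha$ to $\sqrt2\,W$, where $W$ is a Brownian motion. One would then like to know how close the stationary laws $\pi_\alpha$ and $\pi$ of
\[
\d X^\alpha_t=b(X^\alpha_t)\,\d t+\d Z^\alpha_t
\quad\text{and}\quad
\d X_t=b(X_t)\,\d t+\sqrt2\,\d W_t
\]
are when $\alpha$ is near $2$. The generators of these equations are
\[
L_\alpha=-(-\Delta)^{\frac\alpha2}+b\cdot\nabla
\quad\text{and}\quad
L=L_2=\Delta+b\cdot\nabla .
\]

For dissipative drifts with bounded derivatives, the rate $2-\alpha$ was obtained by Deng, Schilling and Xu \cite{DSX25} in the Wasserstein-1 distance, and by Deng, Li, Schilling and Xu \cite{DLSX24} in total variation. Both papers use Malliavin calculus. Liu, Ren and Wu \cite{LRW26} treated H\"older drifts of linear growth by comparing heat kernels.

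The work closest to ours is that of Wu and Zhao \cite{WZ26}, who removed all regularity assumptions on $b$ and allowed exponential-type growth. They solve the Poisson equation for $L_\alpha$ and prove Schauder estimates for it that are uniform in $\alpha$. They then move two thirds of a derivative onto the density of $\pi$. This requires weighted Sobolev bounds for that density, a specially built invertible Fourier multiplier, and Littlewood--Paley estimates for operators with logarithmic symbols. We know of no other proof at this level of generality.

The purpose of this note is to prove their theorem without these tools. The only regularity estimates we quote are the Harnack inequality and the interior $C^{1,1/2}$ estimate for the Laplacian with a bounded drift.

\subsection{Setting and Main Result}

For $s\in(0,2)$, the operator $\Lambda^s:=(-\Delta)^{s/2}$ has symbol $|\xi|^s$, and
\[
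\Lambda^s\varphi(x)=c_d(s)\,\mathrm{P.V.}\int_{\mR^d}\frac{\varphi(x)-\varphi(x+z)}{|z|^{d+s}}\,\d z .
\]
The constant can be written as (see, e.g., \cite[(1.48)]{ADV24})
\begin{equation}\label{eq:c}
c_d(s)=s(2-s)\,a_d(s),\qquad a_d(s)=\frac{2^{s-2}\,\Gamma((d+s)/2)}{\pi^{d/2}\,\Gamma(2-s/2)} .
\end{equation}
The function $a_d$ is smooth on $[0,2]$, and $a_d(0)=1/(2|\mS^{d-1}|)$.

\begin{assumption}\label{aspt}
The vector field $b:\mR^d\to\mR^d$, $d\geq1$, is Borel measurable, and there are $\kappa,\theta,K_1,K_2>0$ such that, for all $x\in\mR^d$,
\begin{equation}\label{eq:b}
b(x)\cdot x\leq-\kappa|x|^\theta+K_1
\quad\text{and}\quad
|b(x)|\leq K_2\exp\Big(\frac{\kappa}{5\theta}|x|^\theta\Big).
\end{equation}
\end{assumption}

Write $\Theta=(d,\kappa,\theta,K_1,K_2)$. For $\alpha\in(0,2]$, we call a Borel probability measure $\mu$ \emph{invariant} for $L_\alpha$ if
\begin{equation}\label{eq:inv}
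\langle L_\alpha\varphi,\mu\rangle=0,\qquad\varphi\in C_c^\infty(\mR^d).
\end{equation}
Since $L_\alpha\varphi$ is bounded, It\^o's formula shows that every stationary law of the corresponding SDE has this property. We use nothing else about $\pi$ and $\pi_\alpha$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{aspt} hold and let $\alpha\in(0,2)$. If $\pi$ and $\pi_\alpha$ are invariant for $L$ and $L_\alpha$, respectively, then
\[
\|\pi-\pi_\alpha\|_{\mathrm{TV}}:=\sup_{f\ \mathrm{Borel},\ |f|\leq1}\langle f,\pi-\pi_\alpha\rangle\leq C(2-\alpha),
\]
with $C=C(\Theta)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item This contains \cite[Theorem 1.1]{WZ26}, where the growth condition has $\kappa/(100d\theta)$ in place of $\kappa/(5\theta)$.
\item The Ornstein--Uhlenbeck example in \cite{DLSX24} shows that the rate cannot be improved.
\end{enumerate}
\end{remark}

\subsection{Methodology}

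We outline the argument informally, with $\eps=2-\alpha$.

\medskip\noindent
{\em Step 1: Solve the local Stein equation.}
Following the generator approach of Barbour \cite{Bar90}, we solve $Lu=c-f$ with $c$ constant. If we can find a test function $v$ with $L_\alpha v\leq Lu+C\eps$, then integration against $\pi_\alpha$ gives $\langle f,\pi_\alpha\rangle\leq c+C\eps$. The choice $v=u$ would call for more than two derivatives of $u$, which a measurable drift does not provide.

\medskip\noindent
{\em Step 2: Correct the test function.}
Because $\Lambda^\alpha\Lambda^\eps=-\Delta$, we have formally
\[
L_\alpha(\Lambda^\eps u)-Lu=b\cdot(\Lambda^\eps-I)\nabla u .
\]
No second derivative appears on the right. Since $u$ is unbounded, we replace $\Lambda^\eps$ by a truncation $S_\eps$. This costs only $O(\eps)$, because $c_d(s)$ vanishes at both $s=0$ and $s=2$.

\medskip\noindent
{\em Step 3: Take a minimum with a Lyapunov function.}
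The remaining error is $\eps$ times an exponential weight. We absorb it by adding $\eps H$, where $H$ is an exponential Lyapunov function for $L$. The sum grows too fast for $L_\alpha$ to act on it, so we let $v$ be a smooth version of
\[
\min\{S_\eps u+\eps H,\ AV\},
\]
where $V$ is a polynomial Lyapunov function and $A$ is a large constant. Each entry satisfies the required inequality in the region where it is the smaller one.

\medskip
Several ingredients come from earlier work. From \cite{WZ26} we take the two kinds of Lyapunov function, the use of local $C^{3/2}$ bounds, and the idea of cutting off a fractional kernel to accommodate a growing drift. Step 2 is an instance of the perturbed test function method \cite{Eva89}. Operators that translate between local and finite-range nonlocal derivatives also occur in the calculus of variations; see \cite{KS24} and its references. The Poisson equation for $L$ is studied in \cite{PV01} and is used to compare invariant measures of diffusions in \cite{BRS18}. We solve it by the vanishing discount method of ergodic control \cite{ABG12}, in order to track the constants. Concave truncation of Lyapunov functions is also standard \cite[Chapter 2]{BKRS15}. Our contribution is the test function built in Steps 2 and 3.

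\medskip\noindent
{\bf Notations and Conventions.}
We write $\langle f,\mu\rangle=\int f\,\d\mu$, $B_r(x)=\{y:|y-x|<r\}$ and $B_r=B_r(0)$. The symbols $\vee$ and $\wedge$ stand for maximum and minimum. H\"older norms include all lower-order terms, and $C^{3/2}=C^{1,1/2}$. Constants $C$ may vary between occurrences, but never depend on $\alpha$, $\eps$ or $x$.

\section{Truncated Fractional Laplacians}\label{sec:S}

Fix a radial function $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$.

\begin{definition}[Operators $S_s$]
For $s\in(0,2)$, let
\[
k_s(z)=c_d(s)\frac{1-\chi(z)}{|z|^{d+s}},\qquad m_s=\int_{\mR^d}k_s(z)\,\d z,
\]
and, for $\varphi\in C^\infty(\mR^d)$,
\begin{equation}\label{eq:S}
S_s\varphi(x)=m_s\varphi(x)+c_d(s)\,\mathrm{P.V.}\int_{B_1}\frac{\varphi(x)-\varphi(x+z)}{|z|^{d+s}}\,\chi(z)\,\d z .
\end{equation}
At the endpoints, put $S_0=I$, $S_2=\Lambda^2=-\Delta$, $k_2=0$ and $m_2=0$.
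\end{definition}

The operator $S_s$ is convolution with a distribution supported in $B_1$. It therefore acts on smooth functions of any growth and commutes with derivatives. If $s\in(0,2]$ and $(1+|x|)^{-d-s}\varphi$ is integrable, the definition gives
\begin{equation}\label{eq:split}
\Lambda^s\varphi=S_s\varphi-k_s*\varphi .
\end{equation}

\begin{lemma}\label{lem:S}
Let $\sigma\in[0,1/4]$ and $\alpha=2-\sigma$. There is $C=C(d)$ such that, for all $\varphi\in C^\infty(\mR^d)$ and $x\in\mR^d$,
\begin{enumerate}[(a)]
\item $|(S_\sigma-I)\varphi(x)|\leq C\sigma\|\varphi\|_{C^{1/2}(B_1(x))}$;
\item $|(S_\alpha S_\sigma+\Delta)\varphi(x)|\leq C\sigma\|\varphi\|_{L^\infty(B_2(x))}$;
\item $|(S_\alpha+\Delta)\varphi(x)|\leq C\sigma\|\varphi\|_{C^3(B_2(x))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. By \eqref{eq:c}, $c_d(\sigma)+c_d(\alpha)\leq C\sigma$, and so
\begin{equation}\label{eq:k}
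\|k_\sigma\|_{C^2(\mR^d)}+\|k_\alpha\|_{C^2(\mR^d)}+m_\alpha\leq C\sigma .
\end{equation}
Integrating $k_\sigma$ separately over $B_1^c$ and $B_1$, we get
\begin{equation}\label{eq:m}
m_\sigma=(2-\sigma)a_d(\sigma)|\mS^{d-1}|+O(\sigma)=1+O(\sigma).
\end{equation}
For $s\in\{\sigma,\alpha\}$, Taylor's formula and the symmetry of $\chi$ then give
\begin{equation}\label{eq:C2}
|S_s\varphi(x)|\leq C\Big(m_s+\frac{c_d(s)}{2-s}\Big)\|\varphi\|_{C^2(B_1(x))}\leq C\|\varphi\|_{C^2(B_1(x))}.
\end{equation}

\smallskip\noindent
(a) Use \eqref{eq:S}, \eqref{eq:m} and $c_d(\sigma)\int_{B_1}|z|^{1/2-d-\sigma}\,\d z\leq C\sigma$.

\smallskip\noindent
(b) Let first $\varphi\in C_c^\infty$. Inserting \eqref{eq:split} in $\Lambda^\alpha\Lambda^\sigma\varphi=-\Delta\varphi$ and expanding, we find
\[
(S_\alpha S_\sigma+\Delta)\varphi=\rho*\varphi,\qquad
\rho:=S_\alpha k_\sigma+S_\sigma k_\alpha-k_\alpha*k_\sigma .
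\]
By \eqref{eq:k}--\eqref{eq:C2},
\[
\|\rho\|_{L^\infty}\leq C\|k_\sigma\|_{C^2}+C\|k_\alpha\|_{C^2}+m_\sigma\|k_\alpha\|_{L^\infty}\leq C\sigma .
\]
The convolution kernel of $S_\alpha S_\sigma+\Delta$ is supported in $B_2$, so $\rho$ vanishes outside $B_2$. Hence the identity extends to all smooth $\varphi$, and (b) follows.

\smallskip\noindent
(c) Write $S_\alpha+\Delta=S_\alpha(I-S_\sigma)+(S_\alpha S_\sigma+\Delta)$. For the first term, use \eqref{eq:C2} and apply (a) to the derivatives of $\varphi$ of order at most two. For the second, use (b).
\end{proof}

\section{Estimates for Invariant Measures and the Local Poisson Equation}\label{sec:est}

Assumption \ref{aspt} is in force throughout this section. Set $\eps_0=(1\wedge\theta)/4$ and $p=2-2\eps_0$, so that $3/2\leq p<2$ and $p+\theta>2$. We use the weights
\[
V(x)=(1+|x|^2)^{\frac p2},\qquad
E(x)=\exp\Big(\frac{\kappa}{5\theta}(1+|x|^2)^{\frac\theta2}\Big),\qquad H=E^4 .
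\]
Note that $|b|\leq K_2E$. For any $q,\eta>0$ we have $(1+|x|)^q\sup_{B_3(x)}E\leq C(\Theta,q,\eta)E(x)^{1+\eta}$. In particular,
\begin{equation}\label{eq:weights}
V\leq CE,\qquad V(x)\sup_{B_3(x)}E^{3/2}\leq CE(x)^2,\qquad \|H\|_{C^3(B_2(x))}\leq CE(x)^5 .
\end{equation}

\subsection{Invariant measures}

We begin with two Lyapunov inequalities.

\begin{lemma}\label{lem:lyap}
\begin{enumerate}[(a)]
\item There is $R=R(\Theta)>0$ such that $L_\alpha V\leq-2$ on $B_R^c$ for all $\alpha\in[2-\eps_0,2]$.
\item For every $D>0$, we have $LH+DE^3\leq C(\Theta,D)$ on $\mR^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $|\nabla^2V(x)|\leq C(1+|x|)^{p-2}$, the gradient of $V$ is globally Lipschitz and globally $(p-1)$-H\"older. Thus $|V(x+z)+V(x-z)-2V(x)|\leq C(|z|^2\wedge|z|^p)$. For $\alpha\in[2-\eps_0,2)$ this gives
\[
|\Lambda^\alpha V|\leq Cc_d(\alpha)\Big(\frac1{2-\alpha}+\frac1{\alpha-p}\Big)\leq C,
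\]
and also $|\Delta V|\leq C$. Therefore $L_\alpha V\leq C+p(1+|x|^2)^{p/2-1}(K_1-\kappa|x|^\theta)$, which tends to $-\infty$ as $|x|\to\infty$.

\smallskip\noindent
(b) Let $\psi=\log H$, so that $\nabla\psi=\frac45\kappa(1+|x|^2)^{\theta/2-1}x$. By \eqref{eq:b}, as $|x|\to\infty$,
\[
\frac{LH}{H}=\Delta\psi+|\nabla\psi|^2+b\cdot\nabla\psi\leq\Big(\frac{16}{25}-\frac45+o(1)\Big)\kappa^2|x|^{2\theta-2},
\]
where $o(1)$ depends only on $\Theta$. Since $E|x|^{2\theta-2}\to\infty$, we have $LH+DE^3\leq0$ outside a ball determined by $\Theta$ and $D$. Inside that ball, use $|b|\leq K_2E$.
\end{proof}

The next proposition is the heart of the proof. It says that a measure invariant for $L_\alpha$ is almost invariant for $L$. We include $\alpha=2$ so that it applies to $\pi$ as well.

\begin{proposition}[Approximate invariance]\label{prop:key}
Let $0<\eps\leq\eps_0$ and $\alpha\in[2-\eps,2]$, and let $\mu$ be invariant for $L_\alpha$. Suppose that $u\in C^\infty(\mR^d)$ satisfies
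\begin{equation}\label{eq:u}
|u(x)|\leq K_0V(x),\qquad\|u\|_{C^{3/2}(B_2(x))}\leq K_0E(x)^2,\qquad x\in\mR^d .
\end{equation}
Then $\langle(Lu)\vee(-2),\mu\rangle\geq-C\eps$, with $C=C(\Theta,K_0)$.
\end{proposition}

\begin{proof}
Put $\sigma=2-\alpha\leq\eps$ and $M=-S_\alpha+b\cdot\nabla$. By \eqref{eq:split}, $L_\alpha\varphi=M\varphi+k_\alpha*\varphi$ for $\varphi\in C_c^\infty$ and for $\varphi=V$.

\smallskip\noindent
{\em The corrected function.} Let $h=S_\sigma u+\eps H$. By Lemma \ref{lem:S}, \eqref{eq:weights} and \eqref{eq:u},
\begin{equation}\label{eq:Mh}
\begin{aligned}
Mh-Lu-\eps LH&=-(S_\alpha S_\sigma+\Delta)u+b\cdot(S_\sigma-I)\nabla u-\eps(S_\alpha+\Delta)H\\
&\leq C\eps E^3+C\eps^2E^5 .
\end{aligned}
\end{equation}
Lemma \ref{lem:S}(a) also gives $|S_\sigma u-u|\leq C\eps E^2\leq\frac\eps2H+C$. Hence $h\geq\frac\eps2H-CV$ on $\mR^d$, and $h\leq C$ on $B_R$. Fix $A=A(\Theta,K_0)\geq1$ so large that
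\[
g:=h-AV\leq-1\quad\text{on }B_R .
\]
The lower bound on $h$ shows that $g(x)\to+\infty$ as $|x|\to\infty$. It also shows that $\eps E^4\leq CV\leq CE$ on $\{g<1\}$, so the right-hand side of \eqref{eq:Mh} is at most $C\eps E^3$ on this set. Moreover, since $\alpha-p\geq\eps_0$,
\[
k_\alpha*(AV+1)\leq CV\int_{\mR^d}(1+|z|)^pk_\alpha(z)\,\d z\leq C\eps V\leq C\eps E^3 .
\]
By Lemma \ref{lem:lyap}(b), we conclude that
\begin{equation}\label{eq:inner}
Mh+k_\alpha*(AV+1)\leq Lu+\eps(LH+CE^3)\leq Lu+C\eps\quad\text{on }\{g<1\}.
\end{equation}

\smallskip\noindent
{\em The smooth minimum.} Fix a smooth concave function $\Phi$ with $\Phi(t)=t\wedge0$ for $|t|\geq1$. Then $\Phi\leq0$ and $0\leq\Phi'\leq1$. Define
\[
v=AV+\Phi(g),\qquad\omega=\Phi'(g),
\]
and note that $\Phi(g)\in C_c^\infty$. By concavity,
\begin{equation}\label{eq:concave}
\Phi(g(y))-\Phi(g(x))\leq\omega(x)\big(g(y)-g(x)\big).
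\end{equation}
In view of \eqref{eq:S}, this gives $(M+m_\alpha)\Phi(g)\leq\omega\,(M+m_\alpha)g$; for $\alpha=2$, use $\Phi''\leq0$ instead. Concavity also gives $0=\Phi(1)\leq\Phi(g)+\omega(1-g)$, that is, $\omega g-\Phi(g)\leq\omega$. Since $k_\alpha*\Phi(g)\leq0$, we obtain
\[
L_\alpha\Phi(g)\leq M\Phi(g)\leq\omega Mg+m_\alpha\big(\omega g-\Phi(g)\big)\leq\omega\,(Mg+m_\alpha).
\]
Substituting $Mg=Mh-AL_\alpha V+Ak_\alpha*V$ yields
\[
L_\alpha v\leq(1-\omega)AL_\alpha V+\omega\big(Mh+k_\alpha*(AV+1)\big).
\]
If $\omega(x)<1$, then $x\notin B_R$, and $AL_\alpha V(x)\leq-2$ by Lemma \ref{lem:lyap}(a). If $\omega(x)>0$, then $g(x)<1$, and \eqref{eq:inner} applies. Therefore
\begin{equation}\label{eq:super}
L_\alpha v\leq(Lu)\vee(-2)+C\eps\quad\text{on }\mR^d .
\end{equation}

\smallskip\noindent
{\em Integration.} Since $v=AV$ outside a compact set, $\Phi(v-n)\in C_c^\infty$ for every $n$. Inequality \eqref{eq:concave}, with $v-n$ in place of $g$, gives $L_\alpha\Phi(v-n)\leq\Phi'(v-n)L_\alpha v$. By \eqref{eq:inv} and \eqref{eq:super},
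\[
0=\langle L_\alpha\Phi(v-n),\mu\rangle\leq\big\langle\Phi'(v-n)\,[(Lu)\vee(-2)],\mu\big\rangle+C\eps .
\]
As $n\to\infty$, $\Phi'(v-n)$ increases to $1$. The negative part of $(Lu)\vee(-2)$ is bounded, so monotone convergence, applied to the positive and negative parts, completes the proof.
\end{proof}

\subsection{The local Poisson equation}

We recall two classical estimates. Let $w\in C^2(B_{4r})$ be a bounded solution of $\Delta w+\beta\cdot\nabla w=F$ in $B_{4r}$, where $|\beta|\leq N$. Then, with $C=C(d,r,N)$,
\begin{align}
\|w\|_{C^{3/2}(B_r)}&\leq C\big(\|w\|_{L^\infty(B_{4r})}+\|F\|_{L^\infty(B_{4r})}\big),\label{eq:interior}\\
\sup_{B_r}w&\leq C\big(\inf_{B_r}w+\|F\|_{L^\infty(B_{4r})}\big)\quad\text{if }w\geq0\text{ in }B_{4r}.\label{eq:harnack}
\end{align}
The first is \cite[Theorem 9.11]{GT01} combined with Morrey's embedding. The second is the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT01}.

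\begin{proposition}[Growth estimates of $u$]\label{prop:poisson}
Suppose in addition that $b$ is smooth, and let $f\in C_c^\infty(\mR^d)$ with $|f|\leq1$. Then there are $c\in[-1,1]$ and $u\in C^\infty(\mR^d)$ such that $Lu=c-f$ and \eqref{eq:u} holds with $K_0=K_0(\Theta)$.
\end{proposition}

\begin{proof}
For $\delta\in(0,1)$, let $u_\delta$ be a smooth solution of $\delta u_\delta-Lu_\delta=f$ on $\mR^d$ with $|u_\delta|\leq1/\delta$. To obtain one, solve the equation in $B_n$ with zero boundary values, use the maximum principle, and pass to a subsequential limit by the classical interior Schauder estimates \cite[Chapter 6]{GT01}. Note that $|Lu_\delta|\leq2$.

By Lemma \ref{lem:lyap}(a), $L(\pm u_\delta-V)\geq0$ on $B_R^c$. Both functions $\pm u_\delta-V$ tend to $-\infty$ at infinity, so the maximum principle gives
\begin{equation}\label{eq:barrier}
\inf_{B_R}u_\delta-V\leq u_\delta\leq\sup_{B_R}u_\delta+V\quad\text{on }\mR^d .
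\end{equation}
Thus $w=u_\delta-\inf_{B_R}u_\delta+\sup_{B_{4R}}V$ is nonnegative in $B_{4R}$, with $\inf_{B_R}w\leq C$ and $|Lw|\leq2$. By \eqref{eq:harnack}, the oscillation of $u_\delta$ on $B_R$ is at most $C(\Theta)$. Returning to \eqref{eq:barrier}, we get $|u_\delta-u_\delta(0)|\leq C(\Theta)V$.

By the interior Schauder estimates again, there is a sequence $\delta\to0$ along which $\delta u_\delta(0)\to c\in[-1,1]$ and $u_\delta-u_\delta(0)\to u$ in $C^2_{\rm loc}$. The limit solves $Lu=c-f$, hence is smooth, and satisfies $|u|\leq C(\Theta)V$.

Now fix $x$ and put $\ell=(1+\sup_{B_3(x)}|b|)^{-1}$. For $y\in B_2(x)$, the function $w(z)=u(y+\ell z)$ satisfies $|\Delta w+\ell b(y+\ell z)\cdot\nabla w|\leq2$ in $B_1$. Applying \eqref{eq:interior} with $r=1/4$ and $N=1$, we obtain
\[
|\nabla u(y)|\leq C\ell^{-1}V(x),\qquad
|\nabla u(y)-\nabla u(y')|\leq C\ell^{-3/2}V(x)|y-y'|^{1/2}
\]
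whenever $|y-y'|<\ell/4$. For the remaining $y'\in B_2(x)$, the second bound follows from the first. Hence $\|u\|_{C^{3/2}(B_2(x))}\leq C\ell^{-3/2}V(x)\leq CE(x)^2$ by \eqref{eq:weights}.
\end{proof}

The following approximation lets us use Proposition \ref{prop:poisson} when $b$ is only measurable.

\begin{lemma}\label{lem:approx}
Let $\nu$ be a finite Borel measure and $\eps>0$. There is a smooth vector field $\tilde b$ that satisfies \eqref{eq:b} with $K_1+1$ and $K_2+1$ in place of $K_1$ and $K_2$, and for which $\langle E^2|b-\tilde b|,\nu\rangle\leq\eps$.
\end{lemma}

\begin{proof}
Let $\eta>0$. Lusin's theorem, applied in each shell $\{n\leq|x|<n+1\}$, gives a closed set $G$ such that $b|_G$ is continuous and $\int_{G^c}E^3\,\d\nu\leq\eta$. Each $y\in\mR^d$ has a neighborhood $U_y$ on which the constant field $b(y)$ satisfies \eqref{eq:b} with the enlarged constants. Shrink $U_y$ so that $E^2|b-b(y)|\leq\eta$ on $U_y\cap G$; if $y\notin G$, make this intersection empty.

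Take a locally finite smooth partition of unity $(\psi_i)$ with $\operatorname{supp}\psi_i\subset U_{y_i}$, and set $\tilde b=\sum_i\psi_i\,b(y_i)$. The inequalities above are preserved by convex combinations. So $\tilde b$ satisfies \eqref{eq:b} with the enlarged constants, and $E^2|b-\tilde b|\leq\eta$ on $G$. It follows that $\langle E^2|b-\tilde b|,\nu\rangle\leq\eta\,\nu(\mR^d)+(2K_2+1)\eta$, which is at most $\eps$ for small $\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eps=2-\alpha$. The total variation distance never exceeds $2$, so we may assume $\eps\leq\eps_0$. Let $\tilde b$ be given by Lemma \ref{lem:approx} for $\nu=\pi+\pi_\alpha$, and fix $f\in C_c^\infty(\mR^d)$ with $|f|\leq1$. Proposition \ref{prop:poisson}, applied to $\tilde b$, provides $c\in[-1,1]$ and a smooth $u$ that satisfies \eqref{eq:u} with $K_0=K_0(\Theta)$ and
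\[
Lu=c-f+(b-\tilde b)\cdot\nabla u .
\]
Since $|c-f|\leq2$, we have
\[
(\pm Lu)\vee(-2)\leq\pm(c-f)+CE^2|b-\tilde b| .
\]
Apply Proposition \ref{prop:key}, with the original drift $b$, first to $u$ and $\pi_\alpha$, and then to $-u$ and $\pi$ (with index $2$ and the same $\eps$). This gives
\[
c-\langle f,\pi_\alpha\rangle\geq-C\eps
\quad\text{and}\quad
\langle f,\pi\rangle-c\geq-C\eps .
\]
Adding these, we find $\langle f,\pi_\alpha-\pi\rangle\leq C(\Theta)(2-\alpha)$. The supremum of the left-hand side over all such $f$ is $\|\pi-\pi_\alpha\|_{\mathrm{TV}}$.
\end{proof}

\end{document}
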